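\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{\Large\bf A Short Proof of the Central Limit Theorem for Supercritical
Branching Nonsymmetric Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the joint central limit theorem of Ren, Song and Zhang for
supercritical branching Markov processes with nonsymmetric motion, under their original
hypotheses. The small, critical and large regimes are treated together, by one estimate
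on the second order Taylor remainder of a characteristic function. The proof needs no
Lindeberg condition, no martingale central limit theorem, no law of large numbers and no
pointwise expansion of the transition density.
\end{abstract}

\noindent{\bf AMS Subject Classifications (2020)}: Primary 60F05, 60J80; Secondary 60J35

\medskip
\noindent{\bf Keywords and Phrases}: Branching Markov process, central limit theorem,
characteristic function, nonsymmetric semigroup.

\section{Introduction}

The fluctuation theory of supercritical multi-type branching processes goes back to Kesten
and Stigum \cite{KS} in discrete time and to Athreya \cite{Ath} in continuous time. The
behavior of a linear functional of the population depends on whether its mean grows more
slowly than, as fast as, or faster than the square root of the population size. These are
the small, critical and large regimes. For particles moving in space, they were studied by
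Asmussen and Hering \cite{AH}, by Adamczak and Mi{\l}o\'s \cite{AM} for
Ornstein--Uhlenbeck motion, and by Ren, Song and Zhang \cite{RSZ14} for a class of
symmetric motions. In \cite{RSZ}, the last three authors removed the symmetry. They
obtained the joint limit of all three regimes for offspring laws with only a bounded second
moment.

The proof in \cite{RSZ} rests on a pointwise expansion of the kernel of the mean semigroup,
pointwise second moment estimates for each regime, and a law of large numbers. It then
applies the Lindeberg--Feller theorem three times, twice inside an iterated limit. Its
longest step is a recursive estimate of truncated second moments, which gives the Lindeberg
condition in the critical regime.

Later work uses different hypotheses. Dean and Horton \cite{DH} allow non-local branching
and prove functional limit theorems, for bounded test functions, under a spectral expansion
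in the supremum norm and a fourth moment condition. Cloez and Zalduendo \cite{CZ} treat the
small and critical regimes by Stein's method, again with four moments. Yang \cite{Y} treats
non-local superprocesses through their L\'evy--Khintchine representation, with two moments
except in the critical regime with polynomial corrections. Martingale central limit theorems
are used in \cite{J} for finitely many types and in \cite{IKM} for Crump--Mode--Jagers
processes.

The aim of this paper is to prove the main theorem of \cite{RSZ}, in full, by a direct
computation. Let $e^{\lambda t}$ be the growth rate of the population. Form one linear
combination of the three functionals, normalize it as at time $t$, and evaluate it at time
$s\le t$. Let $\mu_s$, $M_s$ and $1+w_s$ be its mean, second moment and characteristic
function at $1$, viewed as functions of the starting point. They solve integral equations
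with the same linear part. Hence so does the Taylor remainder $w_s-i\mu_s+\frac12M_s$.
Apart from a term controlled by the tail of the offspring law, the source in this last
equation is at most a multiple of $M_s^{3/2}$. This is of order $e^{-3\lambda(t-s)/2}$,
which beats the growth $e^{\lambda(t-s)}$ of the semigroup. So the remainder is negligible
at time $t-r$, with $r$ of order $\log t$, and the branching property at time $r$ gives the
theorem.

Several ingredients come from earlier work. Expanding a Laplace transform or a
characteristic function through the evolution equation is an established method; see
Mi{\l}o\'s \cite{Mi}, Marks and Mi{\l}o\'s \cite{MM}, and Ren, Song, Sun and Zhao
\cite{RSSZ}. The last two papers, which concern stable limits, are the closest in technique.
They apply the expansion to increments over unit time intervals and then combine the
increments. We take from \cite{RSZ} the $L^2\cap L^4$ setting, the martingales of Lemma
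\ref{l:mart}, and the decomposition of their limits over the living particles. Regarding
these limits as marks on the particles is in the spirit of the random characteristics used
in \cite{IKM}. What we add is the single remainder estimate of Lemma \ref{l:key}, which
covers the whole time interval and all three regimes with two moments. No result of
\cite{RSZ} is used. From the literature we need only the classical formulas for the first
two moments and two textbook facts on compact operators, all stated below.

\subsection{Spatial process}

Let $m$ be a $\sigma$-finite Borel measure of full support on a locally compact separable
metric space $E$. We write $L^p$ for the complex space $L^p(E,m)$ and $\|\cdot\|_p$ for its
norm. The motion is a Hunt process $\{\xi_t,\Pi_x\}$ on $E$, possibly killed; functions
vanish at the cemetery. Its semigroup $P_t$ has, for $t>0$, a continuous and strictly
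positive density $p(t,x,y)$ with respect to $m$. Put
\[
a_t(x)=\int_Ep(t,x,y)^2\,m(dy),\qquad \widehat a_t(x)=\int_Ep(t,y,x)^2\,m(dy).
\]

\begin{assumption}\label{a1}
(a) $\int_Ep(t,y,x)\,m(dy)\le1$ for all $t>0$ and $x\in E$.
(b) The functions $a_t$ and $\widehat a_t$ are continuous and integrable for every $t>0$.
(c) Both $a_{t_0}$ and $\widehat a_{t_0}$ lie in $L^2$ for some $t_0>0$.
\end{assumption}

By (a) and Jensen's inequality, $P_t$ is a contraction on $L^p$ for $1\le p<\infty$. As
usual, it is strongly continuous there.

\subsection{Branching Markov processes}

Particles move independently as copies of $\xi$ and are removed when killed. A particle at
$x$ branches at rate $\beta(x)$ and is then replaced by $n$ particles at $x$ with
probability $p_n(x)$. We assume that $\beta$ and $\sum_nn^2p_n$ are bounded measurable
functions. Set
\[
\alpha=\beta\sum_{n\ge0}(n-1)p_n,\qquad A=\beta\sum_{n\ge2}n(n-1)p_n,
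\]
and fix a constant $K$ with $|\alpha|+A\le K$.

Let $X_t$ be the point measure of the particles at time $t$, and let
$\F_t=\sigma(X_s:s\le t)$. We write $\langle v,X_t\rangle=\sum_{y\in X_t}v(y)$, where
$y\in X_t$ runs over the positions of the particles, with multiplicity. The law of $X$
started from a finite point measure $\nu$ is $\P_\nu$. We use $\E_\nu$ for expectation, and
abbreviate the subscript $\delta_x$ to $x$.

Let $T_tv(x)=\Pi_x[e^{\int_0^t\alpha(\xi_s)ds}v(\xi_t)]$. For $t>0$ this operator has a
kernel lying between $e^{-Kt}p(t,x,y)$ and $e^{Kt}p(t,x,y)$. Therefore
\begin{equation}\label{basic}
\|T_tv\|_p\le e^{Kt}\|v\|_p,\qquad |T_tv(x)|\le e^{Kt}a_t(x)^{1/2}\|v\|_2 .
\end{equation}
In particular, $T_{t_0}$ maps $L^2$ boundedly into $L^4$. So does its adjoint, by the same
bound with $\widehat a_{t_0}$.

The classical moment formulas (see, for example, \cite{HR}) state that, for bounded $v$,
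\begin{equation}\label{moments}
\E_x\langle v,X_s\rangle=T_sv(x),\qquad
\E_x|\langle v,X_s\rangle|^2=T_s(|v|^2)(x)+\int_0^sT_{s-u}\big(A|T_uv|^2\big)(x)\,du .
\end{equation}
Since $|T_uv|^2\le e^{Ku}T_u(|v|^2)$, the last right side is at most
$(1+Kse^{Ks})T_s(|v|^2)(x)$. By \eqref{basic}, this is finite for every $x$ when $v\in L^4$.
So \eqref{moments} extends to $v\in L^2\cap L^4$, by monotone convergence for $|v|$ and then
by dominated convergence.

We also use the evolution equation for multiplicative functionals. Let $w_0$ be a complex
measurable function with $|1+w_0|\le1$, and put
$w_s(x)=\E_x\prod_{y\in X_s}(1+w_0(y))-1$. Then
\begin{equation}\label{evol}
w_s=T_sw_0+\int_0^sT_{s-u}R(w_u)\,du,\qquad\text{where}\quad
R(z)=\beta\sum_{n\ge2}p_n\big[(1+z)^n-1-nz\big].
\end{equation}
Here the dependence of $R$ on $x$ is suppressed. To check \eqref{evol}, let $P^\beta_s$ be
the semigroup of $\xi$ killed at rate $\beta$. Conditioning on the first branching time gives
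\[
w_s=P^\beta_sw_0+\int_0^sP^\beta_{s-u}\big[(\alpha+\beta)w_u+R(w_u)\big]\,du .
\]
Regard this as a linear equation with given source $R(w_u)$. The right side of \eqref{evol}
solves it too, because
$T_sv=P_s^\beta v+\int_0^sP^\beta_{s-u}[(\alpha+\beta)T_uv]\,du$. Both solutions are bounded
on bounded time intervals, so they agree by Gronwall's lemma.

\subsection{Preliminaries}

The semigroup $T_t$ is strongly continuous on $L^2$, since
$|T_tv-P_tv|\le(e^{Kt}-1)P_t|v|$. For $t>0$ it is Hilbert--Schmidt by Assumption
\ref{a1}(b). The two facts we quote are the following.

\smallskip
(S1) \emph{Spectral decomposition of a compact semigroup}
\cite[Theorem V.3.1 and Corollary V.3.2]{EN}.
The spectrum of the generator consists of distinct eigenvalues $-\lambda_k$, with finitely
many in each right half-plane. The spectral projection $Q_k$ of $-\lambda_k$ has a finite
dimensional range $\N_k$. On $\N_k$ we have $T_t=e^{-\lambda_kt}e^{tJ_k}$, with $J_k$
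nilpotent. Write $\lambda_k=\Re_k+i\Im_k$. For each real $a$ there are $C,\delta>0$ with
\begin{equation}\label{spec}
\Big\|T_tv-\sum_{k:\,-\Re_k\ge a}T_tQ_kv\Big\|_2\le Ce^{(a-\delta)t}\|v\|_2,
\qquad t\ge0,\ v\in L^2 .
\end{equation}

(S2) \emph{Jentzsch's theorem} \cite[Theorem V.6.6]{S}.
If a compact operator on $L^2$ has a strictly positive kernel, then its spectral radius is
positive and is an algebraically simple eigenvalue. All other eigenvalues have smaller
modulus. The corresponding eigenfunctions of the operator and of its adjoint can be chosen
positive almost everywhere.

\smallskip
Applying (S2) to $T_1$, we may take $\lambda_1$ real and $\Re_k>\lambda_1$ for $k\ne1$. Let
$\phi$ and $\psi$ be the positive eigenfunctions of $T_1$ and of its adjoint, normalized by
$\|\phi\|_2=1$ and $\int\phi\psi\,dm=1$. Put
\[
\lambda=-\lambda_1,\qquad \pi(v)=\int_Ev\psi\,dm .
\]
Then $Q_1v=\pi(v)\phi$, and for $v\ge0$ or $v\in L^2$,
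\begin{equation}\label{inv}
\pi(T_tv)=e^{\lambda t}\pi(v).
\end{equation}

\begin{assumption}\label{a2}
The process is supercritical: $\lambda>0$.
\end{assumption}

Each $v\in\N_k$ equals $T_{t_0}v'$ for a unique $v'\in\N_k$. Hence $\N_k\subset L^4$, and in
the same way $\psi\in L^4$. We use $T_{t_0}v'$ as the everywhere defined version of $v$.
With this choice the formula for $T_t$ on $\N_k$ holds at every point, and $\phi>0$
everywhere.

\subsection{Main result}

Define three spaces of \emph{real} functions:
\begin{align*}
\C_s&=\{f\in L^2\cap L^4\text{ real}:\ Q_kf=0\text{ whenever }2\Re_k\le\lambda_1\},\\
\C_c&=\Big\{h\in\textstyle\bigoplus_{2\Re_k=\lambda_1}\N_k\text{ real}\Big\},\qquad
\C_l=\Big\{g\in\textstyle\bigoplus_{2\Re_k<\lambda_1}\N_k\text{ real}\Big\}.
\end{align*}

For $h\in\C_c$, let $\tau(h)$ be the largest $n\ge0$ such that $J_k^nQ_kh\ne0$ for some $k$,
with $\tau(0)=0$. For $2\Re_k=\lambda_1$ put $h_k=J_k^{\tau(h)}Q_kh/\tau(h)!$. Then
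$T_th_k=e^{-\lambda_kt}h_k$, and some $h_k$ is nonzero if $h\ne0$.

The operator $T_s$ is a bijection of the finite dimensional space $\C_l$; let $I_s$ be its
inverse. For $g\in\C_l$, Lemma \ref{l:mart} below shows that $\langle I_sg,X_s\rangle$ is a
martingale bounded in $L^2(\P_\nu)$. We denote its limit by $H(g)$ and put
\[
E_t(g)=H(T_tg).
\]
The choice $g=\phi$ gives $W_t=e^{-\lambda t}\langle\phi,X_t\rangle$, with limit
$W_\infty$. Since $\E_\nu W_\infty=\langle\phi,\nu\rangle$, the complement of
$\mathcal E=\{W_\infty=0\}$ has positive probability when $\nu\ne0$.

The limiting variances are
\begin{gather*}
\sigma_f^2=\int_0^\infty e^{-\lambda u}\pi\big(A(T_uf)^2\big)\,du+\pi(f^2),\qquad
\rho_h^2=\frac1{1+2\tau(h)}\sum_{k:\,2\Re_k=\lambda_1}\pi\big(A|h_k|^2\big),\\
\beta_g^2=\int_0^\infty e^{\lambda u}\pi\big(A(I_ug)^2\big)\,du-\pi(g^2).
\end{gather*}

\begin{thrm}[Ren, Song and Zhang \cite{RSZ}]\label{main}
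Suppose that Assumptions \ref{a1} and \ref{a2} hold. Let $f\in\C_s$, $h\in\C_c$ and
$g\in\C_l$. Each of $\sigma_f^2$, $\rho_h^2$, $\beta_g^2$ is finite, and is strictly
positive unless the corresponding function is zero almost everywhere. For every finite point
measure $\nu\ne0$, under $\P_\nu(\cdot\mid\mathcal E^c)$ and as $t\to\infty$,
\[
\left(W_t,\ \frac{\langle g,X_t\rangle-E_t(g)}{\sqrt{\langle\phi,X_t\rangle}},\
\frac{\langle h,X_t\rangle}{\sqrt{t^{1+2\tau(h)}\langle\phi,X_t\rangle}},\
\frac{\langle f,X_t\rangle}{\sqrt{\langle\phi,X_t\rangle}}\right)
\stackrel{d}{\longrightarrow}\big(W^*,G_3(g),G_2(h),G_1(f)\big).
\]
The four limit variables are independent. The law of $W^*$ is that of $W_\infty$ given
$\mathcal E^c$, and $G_3(g)$, $G_2(h)$, $G_1(f)$ are centered normal with variances
$\beta_g^2$, $\rho_h^2$, $\sigma_f^2$.
\end{thrm}

\begin{remark}
The statement in \cite{RSZ} is the same one, written in coordinates. There $\phi_1=\phi$
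and $\psi_1=\psi$. Further, $\Phi_k$ is a Jordan basis of $\N_k$ with dual basis $\Psi_k$,
and $D_k(t)$ is the matrix of $e^{tJ_k}$. Thus $Q_kv=\Phi_k^T\langle v,\Psi_k\rangle_m$ and
$h_k=\Phi_k^TF_{h,k}$. For $g=\sum_k\Phi_k^Tb_k$ we have $H(g)=\sum_kH^{(k)}_\infty b_k$,
and so $E_t(g)=\sum_ke^{-\lambda_kt}H_\infty^{(k)}D_k(t)b_k$.
\end{remark}

\section{Estimates on the moments of $X$}

From now on we fix $f\in\C_s$, $h\in\C_c$ and $g\in\C_l$, any of which may be zero, and
write $\tau=\tau(h)$. The symbol $\lesssim$ denotes an inequality up to a constant that
depends only on the model and on $f,h,g$. We often use the bounds
$\pi(|v|)\le\|\psi\|_2\|v\|_2$ and $\|v^2\|_2=\|v\|_4^2$.

\subsection{The first moment}

\begin{lemma}\label{l:first}
There is $\delta>0$ such that, for $s\ge0$, $v\in L^2$ and $p\in\{2,4\}$,
\begin{gather}
\|e^{-\lambda s}T_sv-\pi(v)\phi\|_2\lesssim e^{-\delta s}\|v\|_2,\label{gap}\\
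\|T_sf\|_p\lesssim e^{(\lambda/2-\delta)s},\qquad
\|I_sg\|_p\lesssim e^{-(\lambda/2+\delta)s},\label{fg}\\
\Big\|e^{-\lambda s/2}T_sh-s^\tau\sum_ke^{-i\Im_ks}h_k\Big\|_p\lesssim(1+s)^{\tau-1}.
\label{hh}
\end{gather}
In particular, $\|T_sv\|_2\lesssim e^{\lambda s}\|v\|_2$ and
$\|T_sh\|_p\lesssim(1+s)^\tau e^{\lambda s/2}$.
\end{lemma}

\begin{proof}
Taking $a=\lambda$ in \eqref{spec} gives \eqref{gap}. Taking $a=\lambda/2$ gives the bound
on $\|T_sf\|_2$. The bound on $\|T_sf\|_4$ follows from \eqref{basic} for $s\le t_0$, and
from $\|T_sf\|_4\lesssim\|T_{s-t_0}f\|_2$ for $s>t_0$. The other two estimates concern
finite dimensional subspaces of $L^2\cap L^4$. They are read off from
\[
I_sg=\sum_{2\Re_k<\lambda_1}e^{\lambda_ks}e^{-sJ_k}Q_kg,\qquad
e^{-\lambda s/2}T_sh=\sum_{2\Re_k=\lambda_1}e^{-i\Im_ks}\sum_{n=0}^{\tau}
\frac{s^n}{n!}J_k^nQ_kh .\qedhere
\]
\end{proof}

\subsection{The second moment}

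\begin{lemma}\label{l:mart}
Under every $\P_\nu$, the process $\langle I_sg,X_s\rangle$ is a martingale bounded in
$L^2(\P_\nu)$. Its limit satisfies $\E_xH(g)=g(x)$. The function $V(x)=\Var_xH(g)$ lies in
$L^2$, and $\pi(V)=\beta_g^2$.
\end{lemma}

\begin{proof}
By the branching property we may take $\nu=\delta_x$. The identity $T_uI_sg=I_{s-u}g$ for
$u\le s$ gives the martingale property. With \eqref{moments}, it also gives
\[
\E_x\langle I_sg,X_s\rangle^2=T_s\big((I_sg)^2\big)(x)
+\int_0^sT_u\big(A(I_ug)^2\big)(x)\,du .
\]
By Lemma \ref{l:first}, $\|T_u((I_ug)^2)\|_2\lesssim e^{-2\delta u}$. Writing
$T_u=T_1T_{u-1}$ and using \eqref{basic}, we also get
$T_u((I_ug)^2)(x)\lesssim a_1(x)^{1/2}e^{-2\delta u}$ for $u\ge1$. The integral over $[0,1]$
is at most $\E_x\langle I_1g,X_1\rangle^2<\infty$. So the martingale is bounded in
$L^2(\P_x)$ for every $x$, its limit has mean $g(x)$, and
\[
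V=\int_0^\infty T_u\big(A(I_ug)^2\big)\,du-g^2\in L^2 .
\]
Now \eqref{inv} yields $\pi(V)=\beta_g^2$.
\end{proof}

\begin{lemma}\label{l:pos}
The assertions of Theorem \ref{main} on $\sigma_f^2$, $\rho_h^2$ and $\beta_g^2$ hold.
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{fg} and $h_k\in L^4$. Also $\sigma_f^2\ge\pi(f^2)>0$ if
$f\ne0$.

We claim that $\Gamma(v):=\pi(\Var_\cdot\langle v,X_1\rangle)$ is positive for every nonzero
$v\in\bigoplus_{2\Re_k\le\lambda_1}\N_k$. If not, then for almost every $x$ we have
$\langle v,X_1\rangle=T_1v(x)$, $\P_x$-almost surely. With probability at least
$e^{-\|\beta\|_\infty}p(1,x,y)m(dy)$, the initial particle has not branched by time $1$ and
lies in $dy$. Hence $v(y)=T_1v(x)$ for almost every pair $(x,y)$, and so $T_1v=v$. This is
impossible, because the eigenvalues of $T_1$ on this space have modulus at least
$e^{\lambda/2}>1$.

Since $|T_uh_k|^2=e^{\lambda u}|h_k|^2$, formulas \eqref{moments} and \eqref{inv} give
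$\Gamma(h_k)=e^\lambda\pi(A|h_k|^2)$. Thus $\rho_h^2>0$ if $h\ne0$. Finally, the variance of
a martingale is nondecreasing, so $\beta_g^2=\pi(V)\ge\Gamma(I_1g)>0$ if $g\ne0$.
\end{proof}

\section{Proof of the main result}

Put $\Sigma=\sigma_f^2+\rho_h^2+\beta_g^2$ and $c_t=t^{-\tau-1/2}$. Let
\[
r=r(t)=\frac{\log t}{2\lambda},\qquad\text{so that } e^{\lambda r}=t^{1/2}.
\]
We take $t$ so large that $1\le r\le t/2$, and all limits are as $t\to\infty$ unless stated
otherwise. For $0\le s\le t$ define
\[
Y_{t,s}=e^{-\lambda t/2}\big(\langle f+c_th+g,X_s\rangle-E_s(g)\big).
\]
Suppressing $t$ in the notation, set
\[
\mu_s(x)=\E_xY_{t,s},\qquad M_s(x)=\E_xY_{t,s}^2,\qquad w_s(x)=\E_xe^{iY_{t,s}}-1 .
\]

Since $I_{s+n}T_sg=I_ng$, we have $E_s(g)=\lim_{n\to\infty}\langle I_ng,X_{s+n}\rangle$
almost surely, with $n$ running over the integers. Split the population according to the
ancestors alive at time $s$. Given $\F_s$, this makes $Y_{t,s+u}$ a sum of independent
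terms, one for each $y\in X_s$, and the term for $y$ has the law of $Y_{t,u}$ under $\P_y$.
Therefore
\begin{equation}\label{branch}
\E_\nu\big[e^{iY_{t,s+u}}\mid\F_s\big]=\prod_{y\in X_s}\big(1+w_u(y)\big),\qquad s+u\le t .
\end{equation}
The case $u=0$ shows that $w_s$ satisfies \eqref{evol}. It also shows that, given $\F_s$,
the variable $Y_{t,s}$ has mean $\langle\mu_0,X_s\rangle$ and variance
$\langle M_0-\mu_0^2,X_s\rangle$. So \eqref{moments} gives
\begin{equation}\label{muM}
\mu_s=T_s\mu_0,\qquad M_s=T_sM_0+\int_0^sT_{s-u}(A\mu_u^2)\,du .
\end{equation}
By Lemma \ref{l:mart}, the initial values are
\[
\mu_0=e^{-\lambda t/2}(f+c_th),\qquad e^{\lambda t}M_0=(f+c_th)^2+V .
\]

\subsection{The mean and the second moment of $Y_{t,s}$}

\begin{lemma}\label{l:mom}
For $0\le s\le t$ and $p\in\{2,4\}$,
\begin{equation}\label{bounds}
\|\mu_s\|_p^2\lesssim e^{-\lambda(t-s)}\big(e^{-2\delta s}+t^{-1}\big),\qquad
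\|M_s\|_2\lesssim e^{-\lambda(t-s)} .
\end{equation}
Moreover, $e^{\lambda r}\mu_{t-r}\to0$ and $e^{\lambda r}M_{t-r}\to\Sigma\phi$ in $L^2$.
\end{lemma}

\begin{proof}
The bound on $\mu_s$ follows from Lemma \ref{l:first}, as $c_t(1+s)^\tau\lesssim t^{-1/2}$.
It gives $\|e^{\lambda r}\mu_{t-r}\|_2^2\lesssim t^{1/2}(e^{-\delta t}+t^{-1})\to0$.

Let $B_u=e^{\lambda(t-u)}A\mu_u^2=e^{-\lambda u}A(T_uf+c_tT_uh)^2$. Then
$\|B_u\|_2\lesssim e^{-2\delta u}+t^{-1}$, and \eqref{muM} reads
\[
e^{\lambda(t-s)}M_s=e^{-\lambda s}T_s(e^{\lambda t}M_0)
+\int_0^se^{-\lambda(s-u)}T_{s-u}B_u\,du .
\]
Put $\Sigma_{t,s}=\pi(e^{\lambda t}M_0)+\int_0^s\pi(B_u)\,du$, which is bounded for
$s\le t$. By \eqref{gap},
\[
\big\|e^{\lambda(t-s)}M_s-\Sigma_{t,s}\phi\big\|_2\lesssim
e^{-\delta s}+\int_0^se^{-\delta(s-u)}\big(e^{-2\delta u}+t^{-1}\big)\,du
\lesssim e^{-\delta s}+t^{-1}.
\]
This proves the bound on $M_s$. It remains to show that $\Sigma_{t,t-r}\to\Sigma$.

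Clearly $\pi(e^{\lambda t}M_0)\to\pi(f^2)+\beta_g^2$. Expand the square in
$\int_0^{t-r}\pi(B_u)\,du$. The term in $f$ alone tends to $\sigma_f^2-\pi(f^2)$. The cross
term is $\lesssim c_t\int_0^\infty e^{-\delta u}(1+u)^\tau du\to0$. In the term in $h$ alone,
substitute $u=ty$. By \eqref{hh}, the function $t^{-\tau}e^{-\lambda ty/2}T_{ty}h$ differs
from $y^\tau\sum_ke^{-i\Im_kty}h_k$ by $\lesssim(1+ty)^{-1}$ in $L^4$. As $r/t\to0$, this
term equals
\[
\sum_{k,l}\pi\big(Ah_k\overline{h_l}\big)\int_0^1y^{2\tau}e^{i(\Im_l-\Im_k)ty}\,dy+o(1).
\]
The eigenvalues in the sum are distinct and have the same real part, so $\Im_k\ne\Im_l$ for
$k\ne l$. By the Riemann--Lebesgue lemma, the limit is $\rho_h^2$.
\end{proof}

\subsection{The characteristic function}

\begin{lemma}\label{l:key}
We have $\pi\big(|e^{\lambda r}w_{t-r}+\tfrac12\Sigma\phi|\big)\to0$.
\end{lemma}

\begin{proof}
Let $d_s=w_s-i\mu_s+\frac12M_s$. By Lemma \ref{l:mom}, it suffices to prove that
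$e^{\lambda r}\pi(|d_{t-r}|)\to0$. Equations \eqref{evol} and \eqref{muM} combine to give
\[
d_s=T_sd_0+\int_0^sT_{s-u}\big[R(w_u)+\tfrac12A\mu_u^2\big]\,du .
\]
Take absolute values and use \eqref{inv}:
\begin{equation}\label{d}
e^{\lambda r}\pi(|d_{t-r}|)\le e^{\lambda t}\pi(|d_0|)
+\int_0^{t-r}e^{\lambda(t-u)}\pi\big(|R(w_u)+\tfrac12A\mu_u^2|\big)\,du .
\end{equation}

\emph{The initial term.} Under $\P_x$ we have $|Y_{t,0}|\le e^{-\lambda t/2}\Xi$, where
$\Xi=|f(x)|+|h(x)|+|g(x)-H(g)|$ does not depend on $t$. By Lemma \ref{l:mart},
$\pi(\E_\cdot\Xi^2)<\infty$. Since $|e^{iy}-1-iy+\frac12y^2|\le y^2\wedge|y|^3$ for real
$y$, dominated convergence gives
\[
e^{\lambda t}\pi(|d_0|)\le\pi\Big(\E_\cdot\big[\Xi^2\,(1\wedge e^{-\lambda t/2}\Xi)\big]\Big)
\to0 .
\]

\emph{The source term.} If $|1+z|\le1$, the segment from $1$ to $1+z$ lies in the closed
unit disc. Taylor's formula on this segment gives
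\[
\Big|(1+z)^n-1-nz-\binom n2z^2\Big|\le\min\Big\{\binom n3|z|^3,\ n(n-1)|z|^2\Big\}.
\]
Fix an integer $N\ge2$ and put $A_N=\beta\sum_{n>N}n(n-1)p_n\le K$. Using the first bound
for $n\le N$ and the second for $n>N$, we get
\begin{equation}\label{R}
|R(z)-\tfrac12Az^2|\le KN|z|^3+A_N|z|^2 .
\end{equation}
Next, the inequalities $|e^{iy}-1|\le|y|$ and $|e^{iy}-1-iy|\le\frac12y^2$ show that
\[
|w_u|\le M_u^{1/2},\qquad|\mu_u|\le M_u^{1/2},\qquad|w_u-i\mu_u|\le\tfrac12M_u .
\]
Hence $|w_u^2+\mu_u^2|=|w_u-i\mu_u|\,|w_u+i\mu_u|\le M_u^{3/2}$. In particular,
$|w_u|^2\le\mu_u^2+M_u^{3/2}$. Inserting these bounds in \eqref{R} yields
\[
|R(w_u)+\tfrac12A\mu_u^2|\le K(N+2)M_u^{3/2}+A_N\mu_u^2 .
\]
By H\"older's inequality and \eqref{bounds},
\begin{align*}
\pi(M_u^{3/2})&\le\|\psi\|_4\|M_u\|_2^{3/2}\lesssim e^{-3\lambda(t-u)/2},\\
\pi(A_N\mu_u^2)&\le\|A_N\psi\|_2\|\mu_u\|_4^2
\lesssim\|A_N\psi\|_2\,e^{-\lambda(t-u)}\big(e^{-2\delta u}+t^{-1}\big).
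\end{align*}
So the integral in \eqref{d} is $\lesssim Ne^{-\lambda r/2}+\|A_N\psi\|_2$, with a constant
independent of $N$ and $t$. The first term tends to $0$ as $t\to\infty$. The second tends to
$0$ as $N\to\infty$, by dominated convergence, since $A_N\to0$ pointwise.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The statements on the variances are Lemma \ref{l:pos}. For the convergence, put
\[
\Delta_t=\big|1+w_{t-r}-\exp\{-\tfrac12\Sigma e^{-\lambda r}\phi\}\big| .
\]
We have $|e^{-y}-1+y|\le\frac12y^2$ for $y\ge0$, and $\pi(\phi^2)<\infty$. So Lemma
\ref{l:key} gives $e^{\lambda r}\pi(\Delta_t)\to0$. By \eqref{inv}, this says that
\begin{equation}\label{small}
\pi(T_{r-1}\Delta_t)\to0 .
\end{equation}

For numbers in the closed unit disc, $|\prod_ja_j-\prod_jb_j|\le\sum_j|a_j-b_j|$. Apply this
to \eqref{branch} with $s=r$ and $u=t-r$. Then use Jensen's inequality given $\F_1$, and the
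subadditivity of $y\mapsto2\wedge y$ on $[0,\infty)$:
\begin{align*}
\E_\nu\Big|\E_\nu\big[e^{iY_{t,t}}\mid\F_r\big]-e^{-\Sigma W_r/2}\Big|
&\le\E_\nu\big[2\wedge\langle\Delta_t,X_r\rangle\big]
\le\E_\nu\big[2\wedge\langle T_{r-1}\Delta_t,X_1\rangle\big]\\
&\le\big\langle T_1(2\wedge T_{r-1}\Delta_t),\nu\big\rangle .
\end{align*}
The last expression is the integral of $2\wedge T_{r-1}\Delta_t$ against a fixed finite
measure, which is absolutely continuous with respect to $\psi\,dm$. By \eqref{small}, it
tends to $0$. Since $W_r\to W_\infty$, we conclude that
\[
\E_\nu\big[e^{iY_{t,t}}\mid\F_r\big]\to e^{-\Sigma W_\infty/2}\qquad\text{in }L^1(\P_\nu).
\]
If $Z$ is bounded and measurable with respect to $\sigma(X_s:s\ge0)$, then
$\E_\nu[Z\mid\F_r]\to Z$ in $L^1(\P_\nu)$. It follows that
\begin{equation}\label{stable}
\E_\nu\big[Ze^{iY_{t,t}}\big]\to\E_\nu\big[Ze^{-\Sigma W_\infty/2}\big].
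\end{equation}

Now let $\theta_0,\dots,\theta_3$ be real. Apply \eqref{stable} with
$Z=e^{i\theta_0W_\infty}1_{\mathcal E^c}$ and with $(\theta_1f,\theta_2h,\theta_3g)$ in
place of $(f,h,g)$. Then $\Sigma$ becomes
$\theta_1^2\sigma_f^2+\theta_2^2\rho_h^2+\theta_3^2\beta_g^2$, and
$\tau(\theta_2h)=\tau(h)$ unless $\theta_2h=0$. By L\'evy's continuity theorem, under
$\P_\nu(\cdot\mid\mathcal E^c)$,
\begin{multline*}
\Big(W_\infty,\ e^{-\lambda t/2}\big(\langle g,X_t\rangle-E_t(g)\big),\
c_te^{-\lambda t/2}\langle h,X_t\rangle,\ e^{-\lambda t/2}\langle f,X_t\rangle\Big)\\
\stackrel{d}{\longrightarrow}
\Big(W^*,\sqrt{W^*}\,G_3(g),\sqrt{W^*}\,G_2(h),\sqrt{W^*}\,G_1(f)\Big),
\end{multline*}
where $W^*,G_3(g),G_2(h),G_1(f)$ are independent. Since $W_t\to W_\infty$ in probability, we
may replace the first coordinate by $W_t$. As $W^*>0$, we may then divide the other three
coordinates by $\sqrt{W_t}$, by the continuous mapping theorem. This proves the theorem.
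\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AM} Adamczak, R. and Mi{\l}o\'s, P.: CLT for Ornstein--Uhlenbeck branching particle
system. \emph{Electron. J. Probab.} {\bf 20} (2015), no. 42.

\bibitem{AH} Asmussen, S. and Hering, H.: \emph{Branching Processes}. Birkh\"auser, Boston,
1983.

\bibitem{Ath} Athreya, K. B.: Limit theorems for multitype continuous time Markov branching
processes, I and II. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 12} (1969), 320--332, and
{\bf 13} (1969), 204--214.

\bibitem{CZ} Cloez, B. and Zalduendo, N.: Central limit theorems for branching processes
under mild assumptions on the mean semigroup. arXiv:2501.18430.

\bibitem{DH} Dean, C. B. C. and Horton, E.: Functional central limit theorems for non-local
branching Markov processes. arXiv:2502.19382.

\bibitem{EN} Engel, K.-J. and Nagel, R.: \emph{One-Parameter Semigroups for Linear Evolution
Equations}. Springer, New York, 2000.

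\bibitem{HR} Harris, S. C. and Roberts, M. I.: The many-to-few lemma and multiple spines.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 53} (2017), 226--242.

\bibitem{IKM} Iksanov, A., Kolesko, K. and Meiners, M.: Asymptotic fluctuations in
supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} {\bf 52} (2024),
1538--1606.

\bibitem{J} Janson, S.: Functional limit theorems for multitype branching processes and
generalized P\'olya urns. \emph{Stochastic Process. Appl.} {\bf 110} (2004), 177--245.

\bibitem{KS} Kesten, H. and Stigum, B. P.: Additional limit theorems for indecomposable
multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} {\bf 37} (1966),
1463--1481.

\bibitem{MM} Marks, R. and Mi{\l}o\'s, P.: CLT for supercritical branching processes with
heavy-tailed branching law. arXiv:1803.05491.

\bibitem{Mi} Mi{\l}o\'s, P.: Spatial CLT for the supercritical Ornstein--Uhlenbeck
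superprocess. arXiv:1203.6661.

\bibitem{RSSZ} Ren, Y.-X., Song, R., Sun, Z. and Zhao, J.: Stable central limit theorems for
super Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} {\bf 24} (2019), no. 141.

\bibitem{RSZ14} Ren, Y.-X., Song, R. and Zhang, R.: Central limit theorems for supercritical
branching Markov processes. \emph{J. Funct. Anal.} {\bf 266} (2014), 1716--1756.

\bibitem{RSZ} Ren, Y.-X., Song, R. and Zhang, R.: Central limit theorems for supercritical
branching nonsymmetric Markov processes. \emph{Ann. Probab.} {\bf 45} (2017), 564--623.
arXiv:1404.0116.

\bibitem{S} Schaefer, H. H.: \emph{Banach Lattices and Positive Operators}. Springer, New
York, 1974.

\bibitem{Y} Yang, T.: Fluctuations of the linear functionals for supercritical non-local
branching superprocesses. arXiv:2503.17929.

\end{thebibliography}

\end{document}
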